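\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem*{notation*}{Notation}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\CAT}{\mathrm{CAT}_{\infty}}
\newcommand{\bCat}{\mathbf{Cat}_{\infty}}
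\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\bFun}{\mathbf{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The $\infty$-cosmos of internal $(\infty,1)$-categories\\ via representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stenzel's theorem that the $(\infty,1)$-categories internal to a left exact, complete, or complete and cartesian closed $(\infty,1)$-category $\cC$ form a full sub-$\infty$-cosmos of the corresponding kind in the $\infty$-cosmos of $\cC$-indexed $(\infty,1)$-categories.

In the first part, we derive closure under limits, cotensors and exponentials from one observation: the shapes whose diagrams in a given indexed $(\infty,1)$-category form a representable presheaf are closed under colimits. It therefore suffices to consider simplices.

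In the second part, which the main theorem does not depend on, we combine this observation with levelwise sheafification to treat tensors over lextensive bases and the case of an $\infty$-topos.
\end{abstract}

\section{Introduction}

\begin{terminology}
We abbreviate ``$(\infty,1)$-category'' to ``$\infty$-category''. A statement with alternatives in parentheses stands for two statements, one for each reading.
\end{terminology}

\subsection{Internal categories as small indexed categories}

A category $X$ internal to a category $\cC$ determines a $\cC$-indexed category, its externalization, whose value at $C$ has the set $\cC(C,X_0)$ of objects and the set $\cC(C,X_1)$ of morphisms. The indexed categories that arise in this way are called small. Indexed categories have limits, cotensors and, up to size, exponentials over any base. To obtain these constructions for internal categories one thus has to show that they preserve smallness. For ordinary categories this is classical \cite[Section 4]{street}.

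In \cite{stenzel}, Stenzel takes this point of view as a definition in higher category theory. For a locally small $\infty$-category $\cC$, the $(\infty,2)$-category $\bCat(\cC)$ of internal $\infty$-categories is the full sub-$(\infty,2)$-category of $\bFun(\cC^{op},\bCat)$ on the externalizations of complete Segal objects in $\cC$.

\subsection{The main theorem and outline of the paper}

The main result of \cite{stenzel}, Theorem 3.24 there, makes the formal category theory of Riehl and Verity available in $\bCat(\cC)$. We prove it in full.

\begin{theorem*}[Theorem~\ref{thmmain}]
Let $\cC$ be a locally small $\infty$-category.
\begin{enumerate}
\item If $\cC$ has finite limits, then $\bCat(\cC)\subseteq\bFun(\cC^{op},\bCat)$ is a full finitary sub-$\infty$-cosmos, and so an $\infty$-cosmos as defined in \cite{rvyoneda}.
\item If $\cC$ has small limits (and is cartesian closed), then it is a full sub-$\infty$-cosmos, closed under all small limits (and exponentials), and so a (cartesian closed) $\infty$-cosmos as defined in \cite{rvelements}.
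\end{enumerate}
\end{theorem*}

The substance of the theorem lies in the cotensors and the exponentials, which are treated by separate methods in \cite{stenzel}. Cotensors are given by a formula in terms of weighted limits. It is verified first in spaces, then in presheaves and then in $\cC$, using the equivalence of complete Segal spaces and quasi-categories as $(\infty,2)$-categories \cite[Proposition 3.17]{stenzel}. An alternative route goes through the theory of comprehension schemes of \cite{comp}. Exponentials are obtained from the characterization of smallness by comprehension schemes, an indexed Yoneda lemma and a calculation with ends \cite[Proposition 3.21]{stenzel}.

Our proof uses none of these tools, and there is no formula to be verified. Say that an indexed $\infty$-category $F$ is \emph{$A$-representable} if the presheaf $C\mapsto\Map(yC\times A,F)$ is representable. Then $F$ is small exactly if it is $\Delta^n$-representable for all $n$. The class of $A$ for which $F$ is $A$-representable is closed under colimits, to the extent that $\cC$ has limits. If $\cC$ is cartesian closed, the class is also closed under products with representables. Starting from the simplices, the first operation produces all simplicial sets, and the two together produce all small indexed $\infty$-categories. This gives cotensors and exponentials, respectively. Beyond the standard description of the ambient $\infty$-cosmos, we need only elementary facts about presheaves and the theorem of Joyal and Tierney on which the definition of externalization already rests.

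Section~\ref{secpre} recalls the definitions, and Section~\ref{secmain} contains the whole proof. The introduction of \cite{stenzel} also states a second theorem with four parts. One of them, that countable limits suffice for exponentials, is part of Proposition~\ref{propclosure}. Section~\ref{secfurther} gives short arguments for the other three, which concern weighted limits, tensors and $\infty$-toposes, and says where our formulations differ from the original ones.

\paragraph{Related literature}
The results are due to \cite{stenzel}; our contribution is the shorter route to them. For constant $A$, the presheaves above are those used in \cite{comp} to define comprehension schemes, following \cite[Section B1.3]{elephant}. Their representability for small $F$ is shown in \cite[Section 5]{comp}. The point here is to let $A$ be indexed too, and to test smallness on all simplices at once. The study of complete Segal objects through levelwise representable simplicial presheaves goes back to Rasekh \cite{rasekh}. Our argument is modelled on the familiar way of showing that a class of local objects is an exponential ideal, with representability in place of locality. For bases which are $\infty$-toposes, locality itself suffices, see Martini \cite[Section 3]{martini}. A short proof of cartesian closure for ordinary internal categories by way of nerves is given by Trimble \cite{trimble}. Lemma~\ref{lemgen}.2 is a form of the co-Yoneda lemma. A closely related Kan extension formula is \cite[Corollary 3.36]{stenzel}, which is proved there after the main theorem.

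\section{Preliminaries}\label{secpre}

\begin{notation*}
We fix universes of small and of large sets, and a large, locally small $\infty$-category $\cC$. The $\infty$-categories of small and of large $\infty$-categories are $\Cat\subset\CAT$, and $\Map$ denotes mapping spaces. For an $\infty$-category $\cD$ we write $s\cD=\Fun(\Delta^{op},\cD)$, and $y\colon\cD\to\hat{\cD}$ for the Yoneda embedding into presheaves of large spaces. We put
\[\cE:=\Fun(\cC^{op},\CAT).\]
Presheaves on $\cC$ are regarded as objects of $\cE$. A simplicial set is regarded as an object of $\CAT$ via the Joyal model structure, and then as a constant functor in $\cE$. As in \cite{stenzel}, it is called \emph{finite} if it is Joyal equivalent to one with finitely many non-degenerate simplices. If $K$ is finite, so is $\Delta^n\times K$.
\end{notation*}

\subsection{The \texorpdfstring{$\infty$}{infinity}-cosmos of indexed \texorpdfstring{$\infty$-}{higher }categories}\label{seccosmos}

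Let $\mathbf{C}$ be a category enriched in Kan complexes that presents $\cC$.\footnote{The rigidification $\mathfrak{C}(\cC)$ is written in this place in \cite{stenzel}. We take a fibrant model so that the coherence cells of a simplicial functor into quasi-categories are invertible.} The simplicial functors from $\mathbf{C}^{op}$ to large simplicial sets carry the injective Joyal model structure \cite[Proposition A.3.3.2]{htt}. Cofibrations, weak equivalences and products are pointwise. So this model category is cartesian closed and enriched over the Joyal model structure, and all its objects are cofibrant. Its fibrant objects therefore form a cartesian closed $\infty$-cosmos $\bE$ in the large universe \cite[Section E.1]{rvelements}. The underlying $\infty$-category is $\cE$, by \cite[Proposition 4.2.4.4]{htt} applied to marked simplicial sets, which have the same pointwise fibrant diagrams over $\mathbf{C}^{op}$. By $\bFun(\cC^{op},\bCat)\subset\bE$ we mean the full simplicial subcategory of functors with essentially small values. It is closed under small limits and cotensors.

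As in any such model category, the strict operations present the $\infty$-categorical ones:
\begin{enumerate}
\item[(D1)] Products, pullbacks of fibrations and limits of countable towers of fibrations in $\bE$ are homotopy limits, and hence limits in $\cE$.
\item[(D2)] For fibrant $F$ and any $A$, the strict exponential $F^A$ is an exponential in $\cE$, since $A\times(\cdot)\dashv(\cdot)^A$ is a Quillen adjunction \cite{mazelgee}. The cotensor $F^K$ by a simplicial set $K$ is the exponential by the constant functor $K$.
\end{enumerate}

\begin{definition}[{\cite[Definition 2.16]{stenzel}}]\label{defsub}
Consider a full simplicial subcategory of $\bFun(\cC^{op},\bCat)$ that is closed under equivalences. It is a \emph{full finitary sub-$\infty$-cosmos} if it contains the terminal object and is closed under pullbacks of fibrations and cotensors by finite simplicial sets. It is a \emph{full sub-$\infty$-cosmos} if it is also closed under small products, limits of countable towers of fibrations, and cotensors by all small simplicial sets.
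\end{definition}

\subsection{Complete Segal objects and externalization}

A simplicial object $X$ in an $\infty$-category $\cD$ is a \emph{complete Segal object} if the spine of each $[n]$ exhibits $X_n$ as the limit $X_1\times_{X_0}\dots\times_{X_0}X_1$, and the degeneracies exhibit $X_0$ as the limit of
\[X_0\xrightarrow{s_0}X_1\xleftarrow{d_{\{0,2\}}}X_3\xrightarrow{d_{\{1,3\}}}X_1\xleftarrow{s_0}X_0.\]
These objects span the full subcategory $\Cat(\cD)\subseteq s\cD$. The conditions say that certain finite cones are limit cones. Hence they are preserved by left exact functors, and they hold for $X$ if and only if they hold for all the simplicial spaces $\cD(D,X_{\bullet})$.

The theorem of Joyal and Tierney \cite[Section 4]{jt} states that the nerve $J\mapsto\Map(\Delta^{\bullet},J)$ is a fully faithful functor from $\infty$-categories to simplicial spaces, with essential image the complete Segal spaces. (See \cite[Section 10]{rezk} for this form of the completeness condition.) Applied pointwise, it gives a fully faithful functor
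\[N\colon\cE\to s\hat{\cC},\qquad (NF)_n=F_n:=\Map(\Delta^n,F(\cdot)),\]
with essential image $\Cat(\hat{\cC})$.

\begin{definition}[{\cite[Definitions 3.11 and 3.12]{stenzel}}]
The \emph{externalization} $\Ext\colon\Cat(\cC)\to\cE$ is the functor determined by $N\Ext(X)\simeq y\circ X$. An object of $\cE$ is \emph{small} if it is equivalent to some $\Ext(X)$. The small objects span the full simplicial subcategory $\bCat(\cC)\subseteq\bE$.
\end{definition}

The functor $\Ext$ is fully faithful because $y$ and $N$ are. As $\cC$ is locally small, $\bCat(\cC)$ is contained in $\bFun(\cC^{op},\bCat)$.

\section{The \texorpdfstring{$\infty$}{infinity}-cosmos of internal \texorpdfstring{$\infty$-}{higher }categories}\label{secmain}

\subsection{Representable presheaves of diagrams}

\begin{definition}\label{defrep}
For $A,F\in\cE$, let $\pair{A}{F}\in\hat{\cC}$ be the presheaf
\[C\mapsto\Map_{\cE}(yC\times A,F).\]
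Say that $F$ is \emph{$A$-representable} if $\pair{A}{F}$ is representable.
\end{definition}

The functor $(\cdot)\times\Delta^n$ from spaces to $\infty$-categories is left adjoint to $\Map(\Delta^n,\cdot)$. Thus $\Map(P\times\Delta^n,F)\simeq\Map(P,F_n)$ for every presheaf $P$, and the Yoneda lemma gives $\pair{\Delta^n}{F}\simeq F_n$.

\begin{lemma}\label{lemsmall}
An object $F\in\cE$ is small if and only if it is $\Delta^n$-representable for all $n\geq 0$.
\end{lemma}
\begin{proof}
If $F\simeq\Ext(X)$, then $F_n\simeq yX_n$. Conversely, let all $F_n$ be representable. As $y$ is fully faithful, $NF\simeq y\circ X$ for some $X\in s\cC$. Each $\cC(C,X_{\bullet})$ is the nerve of $F(C)$ and hence a complete Segal space. So $X$ is a complete Segal object and $F\simeq\Ext(X)$.
\end{proof}

\begin{lemma}\label{lemrules}
Let $A,B,F\in\cE$.
\begin{enumerate}
\item The exponential $F^B$ is $A$-representable if and only if $F$ is $(A\times B)$-representable.
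\item Let $\cC$ have finite limits. Then the $A$-representable objects are closed under finite limits in $\cE$, and the objects $A'$ for which $F$ is $A'$-representable are closed under finite colimits in $\cE$. The same holds with ``countable'' or ``small'' in place of ``finite''.
\item Let $\cC$ be cartesian closed and $D\in\cC$. If $F$ is $A$-representable, then it is $(yD\times A)$-representable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is the equivalence $\pair{A}{F^B}\simeq\pair{A\times B}{F}$. For Part 2, the functor $\pair{A}{\cdot}$ preserves limits, and $\pair{\cdot}{F}$ takes colimits to limits because each $yC\times(\cdot)$ is a left adjoint. Representable presheaves are closed under limits of any shape for which $\cC$ has limits. For Part 3, let $R$ represent $\pair{A}{F}$. Then, naturally in $C$,
\[\pair{yD\times A}{F}(C)\simeq\pair{A}{F}(C\times D)\simeq\cC(C\times D,R)\simeq\cC(C,R^D).\qedhere\]
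\end{proof}

It remains to see that the exponents in question are built from simplices.

\begin{lemma}\label{lemgen}\mbox{}
\begin{enumerate}
\item A class of $\infty$-categories that contains all $\Delta^n$ and is closed under equivalences and finite (small) colimits contains every finite (small) simplicial set.
\item For $X\in\Cat(\cC)$, the object $\Ext(X)$ is a countable colimit in $\cE$ of objects of the form $yX_n\times\Delta^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part 1, let $K$ be a simplicial set. In the finite case we may assume that it has finitely many non-degenerate simplices. If $K$ has dimension $d$, it is the pushout of
\[\textstyle\coprod\Delta^d\hookleftarrow\coprod\partial\Delta^d\to\mathrm{sk}_{d-1}K,\]
with coproducts indexed by the non-degenerate $d$-simplices. The coproducts and the pushout are homotopy colimits in the Joyal model structure, and the last two terms have dimension less than $d$. So $K$ lies in the class by induction on $d$, beginning with the empty colimit. A simplicial set of infinite dimension is the homotopy colimit of its skeleta.

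For Part 2, write $\cD=\Delta^{op}$, so that $X$ is a functor $\cD\to\cC$. We identify $s\hat{\cD}$ and $s\hat{\cC}$ with the presheaves on $\cD\times\Delta$ and on $\cC\times\Delta$. For any functor $u$, restriction of presheaves along $u$ has a left adjoint $u_!$, and $u_!\circ y\simeq y\circ u$ \cite[Proposition 5.2.6.3]{htt}. Restriction along $X\times 1\colon\cD\times\Delta\to\cC\times\Delta$ is levelwise restriction along $X$, so its left adjoint $(X\times 1)_!\colon s\hat{\cD}\to s\hat{\cC}$ is levelwise application of $X_!$.

Now the Yoneda embedding $\Delta^{op}\to\hat{\cD}$ is itself an object $H\in s\hat{\cD}$, and
\[(X\times 1)_!H\simeq X_!\circ y\simeq y\circ X\simeq N\Ext(X).\]
As a presheaf, $H$ sends $([n],[m])$ to the set $\Delta([m],[n])$, so its category of elements is a countable ordinary category. Every presheaf is the colimit of representables over its category of elements \cite[Lemma 5.1.5.3]{htt}. Applying $(X\times 1)_!$, we find that $N\Ext(X)$ is a countable colimit of the representables $y(X_n,[m])\simeq N(yX_n\times\Delta^m)$. Since $N$ is fully faithful, this colimit cone comes from a colimit cone in $\cE$.
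\end{proof}

\subsection{Limits, cotensors and exponentials}

\begin{proposition}\label{propclosure}\mbox{}
\begin{enumerate}
\item If $\cC$ has finite (small) limits, then the small objects are closed under finite (small) limits in $\cE$.
\item If $\cC$ has finite (small) limits, $G\in\cE$ is small and $K$ is a finite (small) simplicial set, then $G^K$ is small.
\item If $\cC$ has countable limits and is cartesian closed, and $F,G\in\cE$ are small, then $G^F$ is small.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Lemma~\ref{lemsmall} throughout. Part 1 is then an instance of Lemma~\ref{lemrules}.2.

For Part 2, consider the $\infty$-categories $J$ for which $G$ is $J$-representable. They include the simplices. They are closed under finite (small) colimits by Lemma~\ref{lemrules}.2, since the constant diagram functor $\CAT\to\cE$ preserves colimits. By Lemma~\ref{lemgen}.1 they include every $\Delta^n\times K$. So $G^K$ is $\Delta^n$-representable for all $n$ by Lemma~\ref{lemrules}.1.

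For Part 3, fix $n$. The object $G^{\Delta^n}$ is small by Part 2. By Lemma~\ref{lemrules}.3 it is $(yD\times\Delta^m)$-representable for all $D$ and $m$. By Lemmata~\ref{lemgen}.2 and~\ref{lemrules}.2 it is therefore $F$-representable. By Lemma~\ref{lemrules}.1 this says that $G$ is $(F\times\Delta^n)$-representable, and so that $G^F$ is $\Delta^n$-representable.
\end{proof}

\begin{theorem}\label{thmmain}
Let $\cC$ be a locally small $\infty$-category.
\begin{enumerate}
\item If $\cC$ has finite limits, then $\bCat(\cC)\subseteq\bFun(\cC^{op},\bCat)$ is a full finitary sub-$\infty$-cosmos, and so an $\infty$-cosmos as defined in \cite{rvyoneda}.
\item If $\cC$ has small limits (and is cartesian closed), then it is a full sub-$\infty$-cosmos, closed under all small limits (and exponentials), and so a (cartesian closed) $\infty$-cosmos as defined in \cite{rvelements}.
\end{enumerate}
\end{theorem}
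\begin{proof}
Smallness is invariant under equivalence. By (D1) and (D2), each operation in Definition~\ref{defsub} is a finite (small) limit in $\cE$ or an exponential by a finite (small) simplicial set, and the exponentials of $\bE$ are those of $\cE$. So Proposition~\ref{propclosure} gives all the closure properties, both for the strict operations and in the underlying $\infty$-category.

The remaining axioms of a (cartesian closed) $\infty$-cosmos concern the hom-objects, the cofibrancy of objects, and the behaviour of fibrations and equivalences under composition and the operations just listed. They hold in $\bE$, and hence in every full simplicial subcategory closed under these operations.
\end{proof}

\begin{remark}
In the finite case it matters that we decompose the simplicial set $\Delta^n\times K$ into cells, and not the nerve of the $\infty$-category it presents. That nerve is the weight used in \cite[Proposition 3.17]{stenzel}, where the weighted limit is said to exist because the weight is pointwise finite. But $K=\Delta^1/\partial\Delta^1$ presents the monoid $\mathbb{N}$, whose nerve is infinite in degree one. The argument above does not need this step.
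\end{remark}

\begin{remark}
The hypotheses of Theorem~\ref{thmmain} are also necessary for the closure properties it asserts. Every representable presheaf is small, and we have $(\lim_i yC_i)_0\simeq\lim_i yC_i$ and $((yD)^{yC})_0\simeq\cC(\cdot\times C,D)$. So if this limit or this exponential is small, it exists in $\cC$.
\end{remark}

\section{Weighted limits, tensors and toposes}\label{secfurther}

We turn to the remaining parts of the second theorem in the introduction of \cite{stenzel}. We write $\Hom(F,G)$ for the simplicial hom-objects of the model category in Section~\ref{seccosmos}. For fibrant $G$ this is a quasi-category with nerve
\begin{equation}\label{eqhom}
\Map(\Delta^k,\Hom(F,G))\simeq\Map_{\cE}(F,G^{\Delta^k}).
\end{equation}

\subsection{Weighted limits}

A simplicial weight on a small simplicial category $\mathbf{I}$ is \emph{flexible} if it is built from the empty weight by a countable sequence of pushouts of coproducts of cells $\partial\Delta^n\times\mathbf{I}(i,\cdot)\to\Delta^n\times\mathbf{I}(i,\cdot)$. The following deduction is that of \cite[Proposition 6.2.8]{rvelements}.

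\begin{corollary}
If $\cC$ is (finitely) complete, then $\bCat(\cC)$ is closed in $\bE$ under limits weighted by flexible weights (with finitely many cells).
\end{corollary}
\begin{proof}
Weighted limits turn colimits of weights into limits. So the weighted limit of a diagram $D$ is the limit of a (finite) tower that starts at the terminal object and consists of pullbacks of (finite) products of the fibrations $D(i)^{\Delta^n}\to D(i)^{\partial\Delta^n}$. Now apply Theorem~\ref{thmmain}.
\end{proof}

Every weight has a flexible replacement, so for complete $\cC$ this covers all weighted homotopy limits. In the finite case we measure finiteness of a weight by its number of cells. The translation of weighted homotopy limits into limits in an $\infty$-bicategory is a comparison of models, which \cite[Theorem 3.32]{stenzel} takes from \cite{ghl} and which we do not repeat.

\subsection{Levelwise sheafification}

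Let $\cB$ be an $\infty$-category. In the next lemma, presheaves and indexed $\infty$-categories on $\cB$ take values in any one universe that contains $\cB$, and we use the notation of Definition~\ref{defrep} over $\cB$. Let $L$ be a left exact localization of the presheaves on $\cB$, and call the objects in its image sheaves. Call a $\cB$-indexed $\infty$-category $F$ a \emph{stack} if every $F_n$ is a sheaf. Applying $L$ levelwise is a standard device, see for instance \cite[Section 3]{martini}.

\begin{lemma}\label{lemstacks}
The stacks form a reflective subcategory that is closed under cotensors. The reflector $\ell$ satisfies $(\ell F)_n\simeq L(F_n)$, and it preserves finite limits and cotensors by finite simplicial sets.
\end{lemma}
\begin{proof}
Levelwise application of $L$ reflects simplicial presheaves onto simplicial sheaves. It preserves finite limits and complete Segal objects because $L$ is left exact. So it restricts along $N$ to a left exact reflector $\ell$.

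Fix $F$. The $\infty$-categories $J$ for which $\pair{J}{\ell F}$ is a sheaf include the simplices and are closed under small colimits. Those for which $L$ inverts $\pair{J}{F}\to\pair{J}{\ell F}$ include the simplices and are closed under finite colimits. Apply Lemma~\ref{lemgen}.1 and take $J=\Delta^n\times K$. It follows that $(\ell F)^K$ is a stack for every $K$, and that $\ell$ inverts $F^K\to(\ell F)^K$ for finite $K$.
\end{proof}

The next statement is what \cite[Proposition 3.26]{stenzel} establishes under the name of strong corepresentability, and we arrive at the same levelwise formula.

\begin{proposition}
Let $\cC$ have finite limits and finite coproducts that are disjoint and universal. Then there is a functor $\otimes\colon\Delta\times\Cat(\cC)\to\Cat(\cC)$ with natural equivalences
\[\Hom(\Delta^n\otimes F,G)\simeq\Hom(F,G)^{\Delta^n}\]
for small $F$ and $G$, where we identify $\Cat(\cC)$ with the small objects of $\cE$.
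\end{proposition}
\begin{proof}
The presheaves on $\cC$ that take finite coproducts to products are the sheaves for a Grothendieck topology \cite[Lemma 2.4]{bh}, so their reflector $L$ is left exact \cite[Lemma 6.2.2.7]{htt}. Representables are sheaves, and $y$ takes finite coproducts to coproducts of sheaves \cite[Proposition 5.5.8.10]{htt}. Put $\Delta^n\otimes F:=\ell(\Delta^n\times F)$. For $F\simeq\Ext(X)$ we get
\[\textstyle(\Delta^n\otimes F)_m\simeq L\big(\coprod_{\Delta([m],[n])}yX_m\big)\simeq y\big(\coprod_{\Delta([m],[n])}X_m\big),\]
so $\Delta^n\otimes F$ is small by Lemma~\ref{lemsmall}. If $G$ is small, then $G$ and hence all $G^{\Delta^k}$ are stacks. By (\ref{eqhom}), the unit of the reflection thus induces an equivalence
\[\Hom(\Delta^n\otimes F,G)\to\Hom(\Delta^n\times F,G)\cong\Hom(F,G)^{\Delta^n}.\qedhere\]
\end{proof}

Lastly, we show that $\bCat(\cC)$ is an $(\infty,1)$-localic $(\infty,2)$-topos if $\cC$ is an $\infty$-topos; see \cite{am} for the general theory. In \cite[Definition 5.12]{stenzel} this notion is phrased in terms of a Bousfield localization of a model category of indexed complete Segal spaces. We state it for the localization of $\infty$-categories which that presents. The converse, also contained in \cite[Proposition 5.14]{stenzel}, is not treated here.

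\begin{proposition}
Let $\cC$ be an $\infty$-topos. There are a small $\infty$-category $\cB$ and a set $T$ of morphisms in $\Fun(\cB^{op},\Cat)$ with the following properties.
\begin{enumerate}
\item The $T$-local objects are closed under cotensors, and localization at $T$ preserves finite limits and cotensors by finite simplicial sets.
\item The full simplicial subcategory of $\bFun(\cB^{op},\bCat)$ on the $T$-local objects is equivalent to $\bCat(\cC)$ as an $(\infty,2)$-category.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\cC$ as the localization of the presheaves of small spaces on a small $\cB$ at a set $S$ of morphisms, with left exact reflector $L$ and inclusion $\iota$. As $\Map(P\times\Delta^n,F)\simeq\Map(P,F_n)$, the stacks are the local objects for $T=\{s\times\Delta^n\mid s\in S,\ n\geq 0\}$. So Part 1 is Lemma~\ref{lemstacks}.

Present $j=L\circ y\colon\cB\to\cC$ by a simplicial functor $\mathbf{B}\to\mathbf{C}$ between categories enriched in Kan complexes. Restriction along it is left Quillen for the injective model structures. So enriched right Kan extension is a simplicial functor $j_{\ast}\colon\bFun(\cB^{op},\bCat)\to\bE$ that preserves cotensors and presents right Kan extension along $j$. The latter commutes with $N$, because $\Map(\Delta^n,\cdot)$ preserves limits. For $C,D\in\cC$ we have, naturally,
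\[(j_{\ast}\iota D)(C)\simeq\Map(j^{\ast}yC,\iota D)\simeq\Map(\iota C,\iota D)\simeq\cC(C,D).\]
Now $X\mapsto N^{-1}(\iota\circ X)$ is an equivalence from $\Cat(\cC)$ to the stacks, and by this computation its composite with $j_{\ast}$ is $\Ext$. Hence $j_{\ast}$ restricts to an equivalence from the $\infty$-category of stacks to that of small objects. Since it preserves cotensors, it induces equivalences on hom-quasi-categories between stacks by (\ref{eqhom}).
\end{proof}

\end{document}
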